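\documentclass[11pt]{amsart}
\usepackage{amssymb, enumitem}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\Fcal{\mathcal{F}}
\def\Tcal{\mathcal{T}}
\def\Zb{\bar Z}
\def\one{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{corollary}[Thm]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}

\title[Separation of jets with countably many states]{Separation of jets for
nonhomogeneous Markov chains with countably many states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The decomposition--separation theorem of Blackwell, Cohn and Sonin splits the
space-time of any finite nonhomogeneous Markov chain into mixing components,
between which the expected number of transitions is finite. We extend it to
countable state spaces and arbitrary sets of times under the condition
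$\E[2^V]<\infty$, where $V$ is the largest state visited while the fate of the
chain is undecided. No weaker condition on the law of $V$ suffices. The main
estimate is a version of Doob's upcrossing inequality for a moving level and a
martingale with $N$ values. Its best constant is of order $2^N$.
\end{abstract}

\maketitle

\section{Main results: statements and discussion}

\subsection*{Statements}
Let $\T$ be an unbounded subset of $[0,\infty)$ and let $(Z_t,t\in\T)$ be a
Markov process with values in $\N=\{1,2,\ldots\}$, natural filtration
$(\Fcal_t)$ and tail $\sigma$-field $\Tcal=\bigcap_t\sigma(Z_u,u\geq t)$. We
assume neither homogeneity nor any regularity in time. A \emph{site} is a pair
$(t,i)$ with $\P(Z_t=i)>0$, and $\Zb_t=(t,Z_t)$. The \emph{flow} of a process $Y$
with countably many values is
\[
\Phi(Y)=\sup_{t_0<\cdots<t_n}\ \sum_{j=1}^n\P(Y_{t_{j-1}}\neq Y_{t_j}).
\]
The flow $\Phi(D)$ of a set of sites $D$ is that of the process $\one_D(\Zb_t)$.
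The letter $C$ stands for universal constants.

Let $K$ be a $\Tcal$-measurable random variable with values in $\N$. Given
disjoint sets of sites $J^1,J^2,\ldots$, called \emph{jets}, put $Y_t=r$ if
$\Zb_t\in J^r$, and $Y_t=0$ if $\Zb_t$ is in no jet. The jets \emph{separate}
$K$ if
\[
\P(Y_t\neq K)\to0\ \text{ as }t\to\infty,\qquad\text{and}\qquad\Phi(Y)<\infty.
\]
In that case, along any countable unbounded set of times, the number of changes
of $Y$ is integrable and $Y_t$ is almost surely eventually equal to $K$.

Fix $1/2\leq a<b<1$ and let $h^r(t,i)=\P(K=r\mid Z_t=i)$. A site is
\emph{undecided} if $a<h^r<b$ there for some $r$. Define
\[
V=\sup\{Z_t:\ t\in\T,\ \Zb_t\text{ is undecided}\},
\]
where $\sup\emptyset=0$ and the supremum is an essential one if $\T$ is
uncountable. In discrete time $V$ is almost surely finite for every chain,
because $h^K(\Zb_t)\to1$ almost surely.

\begin{Thm}\label{thm:main}
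If $\E[2^V]<\infty$, then there are jets that separate $K$. They can be chosen so
that $\{h^r\geq b\}\subset J^r\subset\{h^r>a\}$ for every $r$ and
\begin{equation}\label{eq:main}
\Phi(Y)\leq\frac{C}{(b-a)^2}\,\E[2^V].
\end{equation}
\end{Thm}

The states may be renumbered at each time before the theorem is applied. When $K$
enumerates the atoms of $\Tcal$, we obtain a decomposition--separation theorem.

\begin{corollary}\label{cor:DS}
Suppose that
\begin{enumerate}[label=\textnormal{H\arabic*)},ref=\textnormal{H\arabic*}]
\item\label{H1} $\lim_{k\to\infty}\liminf_{t\to\infty}\P(Z_t>k)=0$.
\end{enumerate}
Then $\Tcal$ is purely atomic. Let the events $\{K=r\}$ be its atoms, and suppose
further that
\begin{enumerate}[label=\textnormal{H\arabic*)},ref=\textnormal{H\arabic*},start=2]
\item\label{H2} $\E[2^V]<\infty$.
\end{enumerate}
Then there are jets that separate $K$, and each of them is mixing: if
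$h^r(s,i)>0$, then
\[
\sum_j\big|\P(Z_t=j\mid Z_s=i,\,Y_t=r)-\P(Z_t=j\mid Y_t=r)\big|\to0
\quad\text{as }t\to\infty.
\]
In particular, this holds for every Markov process with $N$ states, in discrete
or continuous time, with $\Phi(Y)\leq C2^N$.
\end{corollary}

\begin{proof}
Let $E_1,\ldots,E_m$ be disjoint tail events. The sets
$S^r_t=\{i:\P(E_r\mid Z_t=i)>1/2\}$ are disjoint, and
$\P(Z_t\in S_t^r)\to\P(E_r)$ by the Markov property and L\'evy's zero--one law.
If the non-atomic part of $\Tcal$ has probability $q$, we can take $\P(E_r)=q/m$.
At most $k$ of the sets $S_t^r$ meet $\{1,\ldots,k\}$, so
$\liminf_t\P(Z_t>k)\geq q(1-k/m)$. Letting $m$ and then $k$ go to infinity gives
$q=0$.

The jets are given by Theorem~\ref{thm:main}. The first conditional law in the
statement has density $\P(Z_s=i\mid Z_t)/\P(Z_s=i\mid Y_t=r)$ with respect to the
second. The numerator is a reversed martingale and converges in $L^1$ to
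$\P(Z_s=i\mid\Tcal)$. On the atom $\{K=r\}$ this limit is the positive constant
$\P(Z_s=i\mid K=r)$, which is also the limit of the denominator. Mixing follows.
For the last assertion take $a=1/2$, $b=3/4$ and use $V\leq N$.
\end{proof}

The moment condition cannot be weakened. Nor can it be replaced by a bound on the
number of possible transitions or on the tails of the marginals.

\begin{Thm}\label{thm:sharp}
Let $\nu$ be a probability measure on $\N$ with $\sum_k2^k\nu(k)=\infty$, and let
$(\varepsilon_k,k\geq3)$ be positive numbers. There is a discrete-time chain whose
tail $\sigma$-field has exactly two atoms $\{K=1\}$ and $\{K=2\}$, such that:
\begin{enumerate}[label=\textnormal{\roman*)}]
\item $\P(V\geq k)\leq\nu([k,\infty))$ for every $k\geq1$;
\item $\sup_t\P(Z_t\geq k)\leq\varepsilon_k$ for every $k\geq3$;
\item each row of each transition matrix has at most two nonzero entries;
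\item no jets separate $K$.
\end{enumerate}
\end{Thm}

The number $2$ comes from the following inequality, which does not require the
Markov property. For random variables $X_0,\ldots,X_n$ and real numbers
$d=(d_0,\ldots,d_n)$, the expected number of crossings of $d$ is
\[
\chi(X,d)=\sum_{t=1}^n\P\big(\one_{\{X_{t-1}>d_{t-1}\}}\neq\one_{\{X_t>d_t\}}\big).
\]
We say that $X$ has \emph{at most $N$ values in $I$} if, for each $t$, the
restriction to $I$ of the law of $X_t$ is carried by at most $N$ points.

\begin{Thm}\label{thm:barrier}
Let $X_0,\ldots,X_n$ be a martingale with at most $N$ values in a bounded open
interval $I$. There are deterministic $d_0,\ldots,d_n\in I$ such that
\[
\chi(X,d)\leq C\,2^N\,\frac{\E|X_n-X_0|}{|I|}.
\]
The factor $2^N$ is optimal up to a universal constant.
\end{Thm}

\subsection*{Discussion}
The study of finite chains with arbitrary transition matrices began with
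Kolmogorov~\cite{Kolmogorov}. Blackwell~\cite{Blackwell} found the decomposition
into jets, and Cohn~\cite{Cohn70,Cohn89} developed it through the tail
$\sigma$-field. The arguments for atomicity and mixing in
Corollary~\ref{cor:DS} belong to this classical theory. It shows that a trajectory
changes jets finitely often, but does not control the mean number of changes.
Sonin~\cite{Sonin87,Sonin91,Sonin96} proved that this mean can be made finite when
time is discrete and the number of states is bounded. See~\cite{Sonin08} for a
survey and Bolouki and Malham\'e~\cite{BM} for applications to consensus
algorithms.

Sonin's tool is the existence of \emph{barriers}: for a bounded martingale with at
most $N$ values at each time, every interval contains a deterministic sequence
whose expected number of crossings is finite~\cite{Sonin87}. Gordon and
Sonin~\cite{GS} showed that the sequence cannot be taken constant, even for
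$N=4$. We also recall from Sonin's work that barriers can fail to exist when
countably many values are allowed. This leaves the problem treated here, namely
to find what should replace the bound on the number of states.

To our knowledge, the criterion given by Theorems~\ref{thm:main}
and~\ref{thm:sharp}, the sharp bound of Theorem~\ref{thm:barrier}, and the
extension to continuous time without regularity are new. We reprove the existence
of barriers along the way. The proof measures crossings against a quadratic
energy. Such energies are standard, and Touri and Nedi\'c~\cite{TN} use them to
bound flows when the probabilities of all states are bounded below. The recursive
doubling in Section~\ref{sec:sharp} resembles the lower bound of Fiat et
al.~\cite{Fiat} for layered graph traversal.

The condition $\E[2^V]<\infty$ is optimal among bounds on the law of $V$, but it
is not necessary for an individual chain. Section~\ref{sec:bounded} gives a second
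sufficient condition, which does not refer to the functions $h^r$. Note also that
we work with one initial law and state mixing in total variation, whereas Sonin
formulates the finite theorem for all initial laws at once.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection*{First step}
We begin with a more flexible form of Theorem~\ref{thm:barrier}. For a bounded
open interval $I$, let $f_I(x)=\int_I|x-z|\,dz$, so that $f_I''=2\cdot\one_I$.
Writing $[x,y]$ for the segment between $x$ and $y$ in either order, put
\[
Q_I(x,y)=f_I(y)-f_I(x)-f_I'(x)(y-x)=2\int_{I\cap[x,y]}|y-z|\,dz.
\]
This quantity is additive in $I$, and
\begin{equation}\label{eq:Q}
\big|I\cap[x,y]\big|^2\leq Q_I(x,y)\leq(y-x)^2.
\end{equation}
The energy of a sequence $X$ in $I$ between times $s$ and $t$ is
$e_I(s,t)=\sum_{u=s}^{t-1}\E[Q_I(X_u,X_{u+1})]$.

\begin{Lem}\label{lem:barrier}
There are constants $c_N\leq C2^N$ with the following property. Let
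$X_0,\ldots,X_n$ be integrable and adapted to a filtration $(\Fcal_t)$, with at
most $N$ values in $I$, and suppose that
\begin{equation}\label{eq:mart}
\E[X_{t+1}\mid\Fcal_t]=X_t\quad\text{on }\{X_t\in I\},\qquad0\leq t<n.
\end{equation}
Then there are $d_0,\ldots,d_n\in I$ with $\chi(X,d)\leq c_N\,e_I(0,n)/|I|^2$.
\end{Lem}

\begin{proof}
The statement is invariant under increasing affine maps, so let $I=(0,1)$. We use
induction on $N$. If $N=0$, take $d_t=1/2$. Each crossing is then a jump over $I$,
and~\eqref{eq:Q} allows $c_0=1$.

Let $N\geq1$ and $\delta=1/(8N^2)$. Put $\psi(x)=\operatorname{dist}(x,I^c)^2$ and
$\Psi_t=\E[\psi(X_t)]$. Up to an affine function, $f_I-\psi$ equals $(2x-1)^+$,
so it is convex. Hence $\psi(y)-\psi(x)-\psi'(x)(y-x)\leq Q_I(x,y)$, where $\psi'$
is the left derivative. Since $\psi'$ vanishes outside $I$, \eqref{eq:mart} gives
\begin{equation}\label{eq:Psi}
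\Psi_t\leq\Psi_s+e_I(s,t),\qquad s\leq t.
\end{equation}

\emph{Blocks.} Let $s_0=0$. Given $s_j\leq n$, let $\theta_j\in I$ maximize
$\psi(x)\P(X_{s_j}=x)$, with $\theta_j=1/2$ if $\P(X_{s_j}\in I)=0$. Put
$W_j=I\cap[\theta_j-\delta,\theta_j+\delta]$. Let $s_{j+1}$ be the first
$t\in(s_j,n]$ with $\P(X_t\in W_j)=0$, or $n+1$ if there is none. The $j$th block
consists of the times $s_j\leq t<s_{j+1}$. The numbers
$e_j=e_I(s_j,s_{j+1}\wedge n)$ add up to $e_I(0,n)$.

\emph{Crossings inside a block.} Consider the intervals
$I^-=(\delta,\theta_j-\delta)$ and $I^+=(\theta_j+\delta,1-\delta)$, one of which
may be empty. They are disjoint, lie in $(\delta,1-\delta)\setminus W_j$, and have
total length at least $1-4\delta$. At each time of the block, either $W_j$
contains a value of $X$ or $I$ contains none. So $X$ has at most $N-1$ values in
each of $I^\pm$ during the block. Let $e^\pm=e_{I^\pm}(s_j,s_{j+1}-1)$. For at
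least one sign, $I^\pm$ is nonempty and
\[
\frac{e^\pm}{|I^\pm|^2}\leq\frac{e^-+e^+}{|I^-|^2+|I^+|^2}
\leq\frac{2e_j}{(1-4\delta)^2}.
\]
We choose the $d_t$ in the block by applying the induction hypothesis to that
interval. They lie in $(\delta,1-\delta)$, and the steps inside the block
contribute at most $2(1-4\delta)^{-2}c_{N-1}e_j$ to $\chi(X,d)$.

\emph{Crossings between blocks.} Suppose that $s=s_{j+1}\leq n$. Let
$G=\{X_{s_j}=\theta_j\}$ and let $\tau$ be the first $t\geq s_j$ with
$X_t\notin W_j$. Then $\tau\leq s$ almost surely, and $X_u\in I$ for
$s_j\leq u<\tau$. By~\eqref{eq:mart} the linear terms in $Q_I$ have mean zero up
to time $\tau$, so
\[
e_j\geq\E\Big[\one_G\sum_{u=s_j}^{\tau-1}Q_I(X_u,X_{u+1})\Big]
=\E\big[\one_G\,Q_I(\theta_j,X_\tau)\big].
\]
Since $X_\tau\notin W_j$, \eqref{eq:Q} gives
$Q_I(\theta_j,X_\tau)\geq\delta^2\wedge\psi(\theta_j)\geq\delta^2\psi(\theta_j)$.
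The choice of $\theta_j$ now yields $e_j\geq\delta^2\Psi_{s_j}/N$.
By~\eqref{eq:Psi}, $\Psi_t\leq2N\delta^{-2}e_j$ for $s_j\leq t\leq s$, and so
\[
\P(\delta<X_t<1-\delta)\leq2N\delta^{-4}e_j,\qquad t\in\{s-1,s\}.
\]
A crossing between times $s-1$ and $s$ requires one of these two events, or a jump
over $(\delta,1-\delta)$. By~\eqref{eq:Q} such a jump has probability at most
$(1-2\delta)^{-2}e_j\leq2e_j$. This step therefore contributes at most
$5N\delta^{-4}e_j$.

Summing over the blocks, we see that we may take
\[
c_N=2\Big(1-\frac1{2N^2}\Big)^{-2}c_{N-1}+5\cdot8^4N^9.
\]
The product $\prod_N(1-1/(2N^2))^{-2}$ and the series $\sum_NN^92^{-N}$ converge,
so $2^{-N}c_N$ is bounded.
\end{proof}

For a martingale, $e_I(0,n)=\E[f_I(X_n)-f_I(X_0)]\leq|I|\,\E|X_n-X_0|$. This proves
the inequality in Theorem~\ref{thm:barrier}.

\subsection*{Second step}
We translate Lemma~\ref{lem:barrier} into a statement about sets of sites. For
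disjoint sets of sites $A$ and $B$, a \emph{passage} from $A$ to $B$ is a pair of
times $s<t$ such that $\Zb_s\in A$, $\Zb_t\in B$ and $\Zb_u\notin A\cup B$ for
$s<u<t$.

\begin{Lem}\label{lem:sets}
Consider a Markov chain indexed by $\{0,\ldots,n\}$ and disjoint sets of sites
$A$ and $B$. Suppose that $A$ contains all sites of times $0$ and $n$, and that at
each time at most $N$ sites lie outside $A\cup B$. Let $R$ be the number of
passages from $A$ to $B$. Then there is a set $M$ with $B\subset M\subset A^c$ and
$\Phi(M)\leq2c_N\E[R]$.
\end{Lem}

\begin{proof}
Let $g(v)$ be the probability that the chain started at the site $v$ visits $B$
before $A$, so that $g=1$ on $B$ and $g=0$ on $A$. The process $X_t=g(\Zb_t)$
satisfies the hypotheses of Lemma~\ref{lem:barrier} with $I=(0,1)$. Since
$X_0=X_n=0$,
\[
e_I(0,n)=\sum_t\E[(X_{t+1}-X_t)^2]=-2\sum_t\E[X_t(X_{t+1}-X_t)]
=2\sum_t\E[\one_B(\Zb_t)(1-X_{t+1})].
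\]
The last sum is the expected number of passages from $B$ to $A$. This equals
$\E[R]$, because the chain starts and ends in $A$. Take
$M=\{(t,i):g(t,i)>d_t\}$, with $d$ given by Lemma~\ref{lem:barrier}.
\end{proof}

\subsection*{Third step}
We return to the setting of Theorem~\ref{thm:main}. Restrict the chain to a finite
set of times $F\subset\T$, and write $\Phi_F$ for flows along $F$. Fix $r$, and put
$h=h^r$ and $\ell=(b-a)/3$. The process $X_t=h(\Zb_t)=\P(K=r\mid\Fcal_t)$ is a
martingale. Working only with sites whose times are in $F$, we construct a set $D$
such that
\begin{equation}\label{eq:one-jet}
\{h\geq b\}\subset D\subset\{h>a\}\quad\text{and}\quad
\Phi_F(D)\leq C\ell^{-2}\,\E[2^V;K=r].
\end{equation}

Let $U=\{a<h<b\}$ and $B=\{a+\ell\leq h\leq b-\ell\}$. Add a dummy time before $F$
and another after $F$, each with a single site that is not in $U$. For $v\in U$, let
$q_k(v)$ be the probability that the chain started at $v$ visits a state $\geq k$
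strictly before its first exit from $U$, the starting site included. Then $q_1=1$,
and $q_k\downarrow0$ because $F$ is finite. Hence the sets
\[
B_k=\{v\in B:\ q_k(v)>1/2\geq q_{k+1}(v)\},\qquad k\geq1,
\]
partition $B$. Let $A_k$ be the complement of $\{(t,i)\in U:i\leq k\}$. It is
disjoint from $B_k$, since $q_{k+1}(t,i)=1$ when $i>k$. At each time at most $k$
sites lie outside $A_k$. Let $R_k$ be the number of passages from $A_k$ to $B_k$.
We claim that
\begin{equation}\label{eq:R}
\E[R_k]\leq8\ell^{-1}\,\P(V\geq k,\,K=r).
\end{equation}

Consider the chain at the end of a passage, which is a stopping time. With
conditional probability at least $1/2$, it does not visit $A_k$ before its exit
from $U$. If this exit is not at the last dummy time, then $X\leq a$ or $X\geq b$
there. By the maximal inequality for $X$ or $1-X$, the conditional probability of a
later visit to $B$ is then at most
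\[
\max\Big(\frac a{a+\ell},\ \frac{1-b}{1-b+\ell}\Big)\leq1-\ell.
\]
So each passage is the last one with conditional probability at least $\ell/2$,
and $\E[R_k]\leq2\ell^{-1}\P(R_k\geq1)$.

Next let $\tau_k$ be the time of the first visit to a site of $U$ with state
$\geq k$. As $q_k>1/2$ on $B_k$, we have $\P(R_k\geq1)\leq2\P(\tau_k<\infty)$. As
$h>1/2$ on $U$,
\[
\P(\tau_k<\infty)\leq2\E[X_{\tau_k};\tau_k<\infty]
=2\P(\tau_k<\infty,\,K=r)\leq2\P(V\geq k,\,K=r).
\]
This proves~\eqref{eq:R}.

Let $M_k$ be the set given by Lemma~\ref{lem:sets} for $A_k$ and $B_k$, and let
$M=\bigcup_kM_k$. Then $B\subset M\subset U$ and
\[
\Phi_F(M)\leq\sum_k\Phi_F(M_k)\leq16\ell^{-1}\sum_{k\geq1}c_k\,\P(V\geq k,\,K=r)
\leq C\ell^{-1}\E[2^V;K=r].
\]
Put $D=M\cup\{h>b-\ell\}$. A step that enters or leaves $D$ either enters or leaves
$M$, or has both ends outside $M$. In the second case both ends are outside $B$,
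and $X$ changes by more than $\ell$. By orthogonality of martingale increments, the
expected number of such steps is at most
$\ell^{-2}\E[X_{\max F}^2]\leq\ell^{-2}\P(K=r)$. We have proved~\eqref{eq:one-jet}.

\subsection*{Fourth step}
The sets $\{h^r>a\}$ are disjoint because $a\geq1/2$. A family of jets with
$\{h^r\geq b\}\subset J^r\subset\{h^r>a\}$ is thus specified by one binary choice
at each undecided site. These families form a compact space for the product
topology.

For finite $F\subset\T$, let $\Gamma_F$ be the set of families with
$\Phi_F(Y)\leq C\ell^{-2}\E[2^V]$, where $C$ is the constant
in~\eqref{eq:one-jet}. Since $\Phi_F(Y)\leq\sum_r\Phi_F(J^r)$, the third step shows
that $\Gamma_F$ is nonempty. It is closed by Fatou's lemma. Moreover
$\Gamma_{F'}\subset\Gamma_F$ when $F\subset F'$. Some family therefore belongs to
every $\Gamma_F$, and it satisfies~\eqref{eq:main}. Finally,
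$h^r(\Zb_t)\to\one_{\{K=r\}}$ in $L^1$, so dominated convergence gives
\[
\P(Y_t\neq K)\leq\sum_r\P\big(K=r,\ h^r(\Zb_t)<b\big)\to0.
\]
The proof of Theorem~\ref{thm:main} is complete.

\section{Chains whose jets cannot be separated}\label{sec:sharp}

\subsection*{A channel between two states}
Two equal conductances in series act as one conductance of half the size. Thus one
intermediate state can double the flow that is needed for a given exchange between
two states. In a nonhomogeneous chain the two halves can be run in turn, and so
they can share all further intermediate states. We now make this precise.

We allow initial measures of any finite total mass, and compute flows with masses
in place of probabilities. Let $x$ and $y$ be states with masses $\mu_x,\mu_y>0$.
A \emph{channel of depth $N$} between them is a finite sequence of stochastic
matrices on $x$, $y$ and $N$ auxiliary states, with at most two nonzero entries in
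each row, whose product leaves $\mu_x\delta_x+\mu_y\delta_y$ invariant. The mass
that starts at $x$ and ends at $y$ then equals the mass that starts at $y$ and ends
at $x$. We call it the \emph{transfer} of the channel.

\begin{Lem}\label{lem:channel}
For all $N\geq0$, $\mu_x,\mu_y,\lambda>0$ and $0<\eta\leq1/2$, there is a channel
of depth $N$ such that:
\begin{enumerate}[label=\textnormal{\alph*)}]
\item its transfer is at most $(1+\eta)\lambda$;
\item at every step, a mass of at least $(1-\eta)\mu_x$ stays at $x$ and a mass of
at least $(1-\eta)\mu_y$ stays at $y$;
\item every set of sites that contains $x$ at all times and $y$ at no time has flow
at least $2^N\lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $N=0$, exchange a mass $\lambda/m$ between $x$ and $y$ at each of $m$ steps,
with $m$ large.

Let $N\geq1$, $\eta'=\eta/4$ and $\rho=\eta'(\lambda\wedge\mu_x)$. First move a
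mass $\rho$ from $x$ to an auxiliary state $z$. Then perform $m$ identical rounds.
A round is a channel of depth $N-1$ between $x$ and $z$, followed by one between
$z$ and $y$. Both are given by the induction hypothesis with parameters
$2\lambda/m$ and $\eta'$, both use the remaining $N-1$ auxiliary states, and the
state not involved stays put. At the end, move all the mass at $z$ to $x$. This is a
channel of depth $N$, and b) holds because $(1-\eta')^2\geq1-\eta$.

For c), take $m\geq2^{N+1}\lambda/\rho$ and consider one round. If $z$ enters or
leaves the set during the round, then b) for the smaller channels gives a flow of at
least $\rho/2\geq2^N\lambda/m$. Otherwise the set separates $z$ from $x$, or $z$
from $y$, throughout the round. A set and its complement have the same flow, so c)
for one of the smaller channels gives a flow of at least $2^{N-1}\cdot2\lambda/m$.
Summing over the rounds proves c).

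For a), let $p$ and $q$ be the transfers of the first and second smaller channels.
Both are at most $w=2(1+\eta')\lambda/m$. Observe the chain only between the smaller
channels. A trajectory from $y$ to $x$ either is at $z$ just before the final step,
or at some point moves from $y$ to $z$ and next leaves $z$ for $x$. Trajectories of
the first kind have mass at most $\rho$. Those of the second kind have mass zero if
$pq=0$. Otherwise, a mass $q$ moves from $y$ to $z$ in each round, and so for large
$m$ their mass is at most
\[
mq\,\frac{p/\rho}{1-(1-p/\rho)(1-q/\rho)}=\frac m{1/p+1/q-1/\rho}
\leq\frac m{2/w-1/\rho}.
\]
The right side tends to $(1+\eta')\lambda$ as $m\to\infty$. Since
$\rho\leq\eta'\lambda$, a) holds for large $m$.
\end{proof}

\subsection*{Optimality of the moment condition and of the constant}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Start from the uniform law on $\{1,2\}$. For $N=0,1,2,\ldots$ in turn, run a channel
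of depth $N$ between $1$ and $2$, with auxiliary states $3,\ldots,N+2$ and
parameters
\[
\lambda_N=\tfrac14(1-b)\,\nu(N+2),\qquad
\eta_N=\min\{1/2,\varepsilon_3,\ldots,\varepsilon_{N+2}\}.
\]
Channels with $\lambda_N=0$ are skipped, and unused states stay put. Property iii)
is clear. A state $k\geq3$ is used only in channels of depth $N\geq k-2$, and during
such a channel $\P(Z_t\geq3)\leq\eta_N$ by b). This gives ii).

By a), the states at the two ends of channel $N$ differ with probability at most
$3\lambda_N$. By the Borel--Cantelli lemma, the state at the ends of the channels is
eventually equal to some $K$, which is uniform on $\{1,2\}$. The chain has only two
states at arbitrarily large times, so the sets $S_t^r$ in the proof of
Corollary~\ref{cor:DS} show that there are at most two disjoint tail events of
positive probability. Thus $\{K=1\}$ and $\{K=2\}$ are the atoms of $\Tcal$.

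Property i) is trivial for $k=1$. For $k\geq2$, let $s$ be the starting time of the
first channel of depth at least $k-2$. Then
\[
\P(K\neq Z_s)\leq3\sum_{N\geq k-2}\lambda_N\leq(1-b)\,\nu([k,\infty)).
\]
If $V\geq k$, an undecided site is visited at some time $t\geq s$. Both $h^1$ and
$h^2$ exceed $1-b$ at that site, hence so does the martingale
$\P(K\neq Z_s\mid\Fcal_t)$. The maximal inequality gives i).

Suppose that some jets separate $K$, so that $\Phi(J^1)<\infty$. By b), each step at
which state $1$ or state $2$ enters or leaves $J^1$ contributes at least $1/4$ to
this flow. So there are finitely many such steps. Since $\P(Y_t\neq K)\to0$, at all
large times $J^1$ contains $1$ and does not contain $2$. By c),
$\Phi(J^1)\geq\sum_{N\geq N_0}2^N\lambda_N=\infty$ for some $N_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:barrier}]
Let $Z_0,\ldots,Z_n$ follow a channel of depth $N$ between $1$ and $2$, with masses
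$1/2$, $\lambda=1/200$ and $\eta=1/2$. Let $X_t=\P(Z_n=1\mid Z_t)$ and
$I=(1/3,2/3)$. Then
\[
\E[(X_n-X_0)^2]\leq\P(Z_n\neq Z_0)\leq3\lambda<1/36.
\]
Hence $\E[X_t(1-X_t)]$ and $\E[(X_{t+1}-X_t)^2]$ are less than $1/36$ for every $t$.
At each step a mass of at least $1/4$ stays at each of the states $1$ and $2$. So the
values of $X$ at these states never lie in $I$ and never jump over $I$. At time $n$
they equal $1$ and $0$. It follows that $X$ has at most $N$ values in $I$, and that
every sequence $d$ in $I$ separates state $1$ from state $2$ at all times. By c),
$\chi(X,d)\geq2^N/200$, whereas $\E|X_n-X_0|/|I|\leq3$.
\end{proof}

\section{Separation for chains with bounded trajectories}\label{sec:bounded}

By inserting idle steps between the channels, one can make the chain of
Theorem~\ref{thm:sharp} satisfy $Z_t\leq2+u_t$ for any given nonnegative sequence
$u_t\uparrow\infty$. So no unbounded rate of growth guarantees separation. We finish
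by showing that a random bound on the trajectories does, whatever its law.

\begin{Prop}
Suppose that $\T=\{0,1,2,\ldots\}$ and that $\sup_tZ_t<\infty$ almost surely. Then
every $\N$-valued tail variable $K$ is separated by some jets. In particular, the
conclusion of Corollary~\ref{cor:DS} holds without~\ref{H2}.
\end{Prop}

\begin{proof}
Fix $r$ and $m$. Let $G_t=\{K=r,\ Z_u\leq m\text{ for all }u\geq t\}$ and write
$X_t=\P(G_t\mid\Fcal_t)=g(\Zb_t)$. This is a submartingale with values in $[0,1]$,
so $\sum_t\E[(X_{t+1}-X_t)^2]\leq1$. It converges in $L^1$ to the indicator of
$E=\{K=r,\ \limsup_tZ_t\leq m\}$. If $X_t>0$, then $Z_t\leq m$. Hence $X$ has at most
$m$ values in $I=(1/3,2/3)$ and satisfies~\eqref{eq:mart}. By
Lemma~\ref{lem:barrier}, \eqref{eq:Q} and the compactness argument of
Section~\ref{sec:proof}, there is a set $D^{r,m}$ between $\{g\geq2/3\}$ and
$\{g>1/3\}$ with flow at most $9c_m$. Moreover
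$\one_{D^{r,m}}(\Zb_t)\to\one_E$ in probability.

Let $Y^m_t$ be the smallest $r\leq m$ with $\Zb_t\in D^{r,m}$, or $0$ if there is
none. Then $\Phi(Y^m)<\infty$ and
\[
\limsup_{t\to\infty}\P(Y_t^m\neq K)\leq\P(K>m)+\P\big(\sup_tZ_t>m\big).
\]
The right side tends to $0$ as $m\to\infty$. We can therefore choose integers $m_j$
and times $t_1<t_2<\cdots$ such that the flow of $Y^{m_j}$ after time $t_j$ is at most
$2^{-j}$, and $\P(Y_t^{m_j}\neq K)\leq2^{-j}$ for $t\geq t_j$. Put $Y_t=Y_t^{m_j}$
for $t_j\leq t<t_{j+1}$, and $Y_t=0$ for $t<t_1$. Since $Y_t$ is a function of
$\Zb_t$, it defines jets, and $\P(Y_t\neq K)\to0$. The step that ends at $t_{j+1}$
contributes at most $2^{-j}+2^{-j-1}$ to the flow. Hence
$\Phi(Y)\leq1+3\sum_j2^{-j}<\infty$.

For the last assertion, bounded trajectories imply~\ref{H1}, and the proof of mixing
in Corollary~\ref{cor:DS} uses only the fact that the jets separate $K$.
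\end{proof}

\end{document}
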